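# Thermodynamic Stability of $\mathbb Z_2$ Gauge Models and Toric Codes at Every Noncritical Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal topological phases are expected to be stable all the way to their transitions, but existing proofs of free-energy analyticity need very low or very high temperature. For $\mathbb Z_2$ lattice gauge models with loop defects, including the three-dimensional plaquette model, we prove that the free-energy density is jointly analytic in temperature and perturbation strength $g$, near $g=0$, at every temperature except the critical one. The perturbation may be any bounded finite-range quantum interaction. The same result holds for the three- and four-dimensional toric codes. For every gauge model with spins on $m$-cells and $1\le m\le d-2$, we also enlarge the known low-temperature quantum domain from $|g|<aTe^{-CJ/T}$ to $|g|<aT$, and show that this order is optimal.

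*Introduction.—* A thermal phase is physically meaningful only if it survives small changes of the Hamiltonian. The ordered Ising ferromagnet needs its symmetry for this, since its free energy has a cusp in the longitudinal field. Wegner's 3D gauge model [1] should need no symmetry. In its accepted phase diagram with a link field [2], transition lines meet the zero-field axis only at the critical temperature $T_c$. This suggests that the free energy is analytic near zero perturbation at every other temperature, whatever the local perturbation.

Rigorous results cover the two ends of the temperature axis. Sengoku, Cao, and Watanabe [3] proved analyticity for a family of gauge models at high temperature, and for $\beta J$ above a large constant. Their low-temperature domain is $\beta|g|<a$ for classical perturbations and $\beta|g|e^{C\beta J}<a$ for quantum ones. Memory and local-channel stability are treated in Refs. [4–6]. Low-temperature stability of the 4D toric code was established recently [7–10]. The low-temperature arguments all need a defect to have a small Boltzmann factor. Reference [7] leaves open the 3D toric code, whose point charges proliferate at any $T>0$.

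Here we remove the smallness assumption for point and loop defects. We obtain analyticity at every noncritical temperature for the gauge models with loop defects and for the 3D and 4D toric codes. Separately, we remove the factor $e^{C\beta J}$ for the whole family of Ref. [3].

Several tools are borrowed. Local fillings and the counting of linked objects follow Refs. [3,5,7,8]. Ott [11] derived Ising analyticity from a coarse-grained Glauber dynamics, and Ref. [12] proves related results for the random-cluster model. By duality these works concern the line $g=0$. Our coupling estimate is the argument of Martinelli and Olivieri [13], adapted to random clusters by Harel and Spinka [14]. The new steps are an expansion of the nonlocal Wilson observables valid on both sides of $T_c$, and a quantum reduction whose bounds do not depend on the unperturbed couplings. Complete proofs are in the Supplemental Material (SM).

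*Spin models on $m$-cells.—* Fix $1\le m\le d-2$ and place a qubit on each $m$-cell $\ell$ of the periodic cubic lattice of side $L$. For $(m+1)$-cells $p$ and $(m-1)$-cells $u$, set
$$
B_p=\prod_{\ell\in\partial p}Z_\ell,\qquad A_u=\prod_{\ell:\,u\in\partial\ell}X_\ell,\qquad H_0=-J\sum_pB_p-K\sum_uA_u, \tag{1}
$$
with $J>0$ and $K\ge0$. We call the commuting operators $B_p$ and $A_u$ stabilizers. For $K=0$ this is the classical gauge model of Ref. [3], with no Gauss-law constraint. For $K>0$, the cases $(d,m)=(3,1)$ and $(4,2)$ are the 3D and 4D toric codes [15].

Violated $B_p$ form closed magnetic defects of dimension $d-m-1$ on the dual lattice. Violated $A_u$ form closed electric defects of dimension $m-1$. A gas of loop defects is dual to the Ising model on $\mathbb Z^d$. If $\kappa_c(d)$ is the critical Ising coupling, its critical temperature $T_c(J)$ is defined by
$$
e^{-2J/T_c(J)}=\tanh\kappa_c(d). \tag{2}
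$$

*Perturbations and precise results.—* Let $H_g=H_0+gV$ with $V=\sum_Xv_X$. As in Ref. [3], $V$ is *allowed* if it has a finite spatial period, each Hermitian $v_X$ has norm at most one and acts on at most $b$ qubits within diameter $R$, and at most $n_{\rm inc}$ terms act on any qubit. No symmetry or commutativity is assumed. With $\beta=1/T$, define
$$
\psi(\beta,g)=\lim_{L\to\infty}L^{-d}\log\operatorname{Tr}e^{-\beta H_g},\qquad f=-\psi/\beta. \tag{3}
$$
The limit exists for every periodic finite-range interaction.

> **Theorem 1 (Optimal low-temperature domain).** Let $K=0$ and $1\le m\le d-2$. There are $B,a>0$, depending only on $d,m,b,R,n_{\rm inc}$, such that for every allowed $V$, classical or quantum, $f$ is jointly real analytic in
> $$\beta J>B,\qquad \beta|g|<a. \tag{4}$$

Only the constant $a$ can be improved. Section III of the SM gives one allowed $V$ for which $f$ is singular at $\sinh(2\beta|g|)=1$ at every temperature.

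> **Theorem 2 (All noncritical temperatures).** Let $K=0$, $d\ge3$, and $m=d-2$. For every $\tau>0$ there is $a_\tau>0$, depending only on $\tau/J,d,b,R,n_{\rm inc}$, such that for every allowed $V$, $f$ is jointly real analytic in
> $$|T-T_c(J)|>\tau,\qquad \beta|g|<a_\tau. \tag{5}$$

Thus, for the 3D plaquette model, singularities of $f$ can approach the axis $g=0$ at positive temperature only at $T_c$. The theorem covers the entire deconfined phase and the entire confined phase.

> **Theorem 3 (Toric codes).** Let $J,K>0$ and let $I\subset(0,\infty)$ be a compact interval. For $(d,m)=(3,1)$, assume $T_c(J)\notin I$. For $(d,m)=(4,2)$, assume $T_c(J),T_c(K)\notin I$. There is $g_0>0$ such that for every allowed $V$, $f$ is jointly real analytic at all points with $T\in I$ and $|g|<g_0$.

Here $g_0$ depends on $V$ only through $b,R,n_{\rm inc}$.

*Classical proof strategy.—* The classical part concerns only $H_0$. The thermal average of a product of stabilizers is a Wilson expectation: the mean of a sign that records linking with the defects. We expand it exactly in local pieces whose weights decay exponentially with size. The weights need not be small, and the decay rate may be arbitrarily slow.

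For loop defects, the Wilson expectation is the probability that no open cycle of the dual random-cluster configuration links the observable. Below $T_c$ all clusters are small. Above $T_c$ there is an infinite cluster, but we show that its cycles are sums of local cycles. Coupling from the past then makes distant pieces exactly independent (Sec. I of the SM).

*Quantum reduction.—* The factor $e^{C\beta J}$ in Ref. [3] comes from bounding $e^{u\beta H_0}v_Xe^{-u\beta H_0}$ in operator norm. We instead trace out the qubits of each connected group of perturbing terms and divide by the corresponding unperturbed partial trace. Hölder's inequality bounds this ratio independently of $\beta J$ and $\beta K$.

Every piece of the Wilson expansion must link one of these groups. Each polymer of the combined expansion therefore contains a small factor, which gives convergence at any temperature where the Wilson expansion exists (Sec. II of the SM).

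*Scope and outlook.—* Stability of the free energy is reduced to one property of the unperturbed defect gas. For defects of dimension two or more, we verify it only for dilute or uniformly distributed defects. We give no rate for $a_\tau$ as $\tau\to0$, and we do not prove that $f$ is singular at $T_c$. The phase-separation conjecture of Ref. [3] remains open. For the 4D toric code near $T=0$, the window of Ref. [7], which does not shrink with $T$, is larger than ours.

---

# Supplemental Material

Section I constructs the Wilson expansion. Section II derives analyticity from it. Section III deduces Theorems 1–3 and proves optimality. Constants $c,C$ may change from line to line and never depend on the volume.

## I. CLASSICAL PROOF

### A. Conventions and linking

Distances are in the maximum norm, and $\Lambda_n(v)=v+[-n,n]^d$, with $\Lambda_n=\Lambda_n(0)$. Lattice points, or blocks, are *adjacent* if their indices are at distance one. Connectedness of sets of points or blocks refers to this adjacency.

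A chain is a finite set of physical or dual cells of one dimension. Chains add modulo two. A chain is *closed* if its boundary vanishes; a $0$-chain is closed if it has even cardinality. Since boxes are contractible, a closed chain of dimension below $d$ has a filling inside its bounding box.

Let $E=\partial F$ be a closed $k$-chain of one lattice and $C=\partial F'$ a closed $(d-k-1)$-chain of the other. The number of crossings of $F'$ with $E$ equals that of $C$ with $F$, modulo two. This common parity is the linking number $\operatorname{lk}(C,E)$. It is bilinear and independent of the fillings.

The *anchor* of a cell is the coordinatewise integer part of its center. A *region* is a finite nonempty connected subset of $\mathbb Z^d$. A chain or operator *lies in* a region if its cells are anchored there. As in Ref. [7], we use a size-dependent notion of proximity. Two regions are *near*, written $\Gamma\sim\Gamma'$, if
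$$
\operatorname{dist}(\Gamma,\Gamma')\le1+\min(|\Gamma|,|\Gamma'|). \tag{S1}
$$
Closed chains lying in regions that are not near have zero linking. Indeed, if $|\Gamma|\le|\Gamma'|$, the chain in $\Gamma$ has a filling within distance $|\Gamma|$ of $\Gamma$. The other chain stays within distance one of $\Gamma'$.

### B. Defect gases and the expansion property

Let $0\le k\le d-2$ and $0<x\le1$. The *defect gas* $(k,x)$ in a box $\Lambda_n$ gives each closed $k$-chain $E$ contained in the box a probability proportional to $x^{|E|}$. Its Wilson function is
$$
W(C)=\lim_{n\to\infty}\big\langle(-1)^{\operatorname{lk}(C,E)}\big\rangle_n. \tag{S2}
$$

We call the gas *admissible* with constants $\delta,M>0$ if this limit exists for all closed $C$ and has the following expansion. There is a countable set of *pieces* $j$, each with a region $\Gamma_j$ and a number $\pi_j\ge0$. Each finite set $\mathcal G$ of pieces has a function $\rho_{\mathcal G}(C)$, with $\rho_\varnothing=1$. Say that $C$ *avoids* $j$ if it has zero linking with every closed $k$-chain lying in $\Gamma_j$. We require:

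- **(W1)** $W(C)=\sum_{\mathcal G}\rho_{\mathcal G}(C)$.
- **(W2)** $\rho_{\mathcal G\cup\mathcal G'}=\rho_{\mathcal G}\rho_{\mathcal G'}$ if the regions of $\mathcal G$ are disjoint from those of $\mathcal G'$.
- **(W3)** $\rho_{\mathcal G}(C)=0$ if $C$ avoids some $j\in\mathcal G$. If $C'$ avoids every $j\in\mathcal G$, then $\rho_{\mathcal G}(C+C')=\rho_{\mathcal G}(C)$.
- **(W4)** $|\rho_{\mathcal G}(C)|\le\prod_{j\in\mathcal G}\pi_j$, and $\sup_v\sum_{j:\,v\in\Gamma_j}\pi_je^{\delta|\Gamma_j|}\le M$.

A region of size $r$ near $\Gamma$ contains one of at most $|\Gamma|(2r+3)^d$ points. Hence (W4) gives
$$
\sum_{j:\,\Gamma_j\sim\Gamma}\pi_je^{\delta|\Gamma_j|/2}\le M'|\Gamma|,\qquad M'=M\sum_{r\ge1}(2r+3)^de^{-\delta r/2}. \tag{S3}
$$
With (W3), this makes the sum in (W1) absolutely convergent.

**Proposition S1.** *Let $d\ge3$. The gas $(k,x)$ is admissible in each of these cases:*

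- *(a) $x=1$;*
- *(b) $k\ge1$ and $x\le x_0(d)$, for some $x_0(d)>0$, with constants independent of $x$;*
- *(c) $k=1$ and $x\ne\tanh\kappa_c(d)$;*
- *(d) $k=0$.*

The rest of this section proves the proposition.

### C. Uniform and dilute gases

*Case (a).* For each $(d-k-1)$-cell $c$ of the lattice carrying $C$, the boundary of the dual cell $c^*$ links $C$ exactly when $c\in C$. In a large box the linking sign of $C\neq\varnothing$ is therefore a nontrivial character of the group of closed chains. Its mean vanishes, so
$$
W(C)=\prod_c\big(1-\mathbf 1[c\in C]\big).
$$
Take the cells $c$ as pieces. Let $\Gamma_c$ be the cube of radius one about the anchor of $c$, and put $\pi_c=1$ and $\rho_{\mathcal G}(C)=\prod_{c\in\mathcal G}(-\mathbf 1[c\in C])$. Properties (W1)–(W4) follow.

*Case (b).* A closed $k$-chain splits uniquely into closed components connected through $(k-1)$-faces. These form a hard-core polymer gas with activities $x^{|\gamma|}$. Take the clusters of its cluster expansion as pieces. For a cluster $j$, let $t_j$ be its weight, $E_j$ the sum of its polymers with multiplicity, and $\Gamma_j$ the set of anchors of their cells.

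The number of polymers of size $r$ through a cell is at most $C^r$. The Kotecký–Preiss theorem [16,17] therefore gives $x_0(d)>0$ such that
$$
\sup_v\sum_{j:\,v\in\Gamma_j}|t_j|e^{|\Gamma_j|}\le1\qquad(x\le x_0).
$$
Inserting the linking sign multiplies $t_j$ by $(-1)^{\operatorname{lk}(C,E_j)}$. The counting in Eq. (S3) justifies the infinite-volume limit, and
$$
W(C)=\prod_j\big(1+h_j(C)\big),\qquad h_j(C)=\exp\!\big\{t_j[(-1)^{\operatorname{lk}(C,E_j)}-1]\big\}-1.
$$
Take $\rho_{\mathcal G}=\prod_{j\in\mathcal G}h_j$ and $\pi_j=7|t_j|$. Then (W1)–(W4) hold with $\delta=1$ and $M=7$.

### D. Random-cluster representation of the loop gas

Let $k=1$ and $x<1$, and identify the lattice carrying the loops with $\mathbb Z^d$. In the rest of Sec. I, $p=2x/(1+x)$ is a percolation parameter. Let $\phi_n^0$ and $\phi_n^1$ be the free and wired random-cluster measures on $\Lambda_n$ with edge parameter $p$ and cluster weight $2$. We use their domain Markov property and monotonicity in the boundary condition [18]. The free measures increase to a limit $\phi$. The critical value $p_c=1-e^{-2\kappa_c}$ corresponds to $x=\tanh\kappa_c$.

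A uniform even subgraph of $\omega\sim\phi_n^0$ has the law of the loop gas [19]. Given $\omega$, the mean linking sign is one if no open cycle links $C$, and zero otherwise. The existence of a linking cycle is an increasing union of increasing local events. Monotonicity in $n$ thus gives
$$
W(C)=\phi(\text{no finite open cycle links }C). \tag{S4}
$$

We use three published results.

1. For $p<p_c$, $\phi_n^1(0\leftrightarrow\partial\Lambda_n)\le e^{-cn}$ [20, Theorem 1.2].
2. For $p>p_c$ and $d\ge3$, $|\phi(A\cap A')-\phi(A)\phi(A')|\le e^{-cn}\phi(A)\phi(A')$ whenever $A$ depends on edges in $\Lambda_n$ and $A'$ on edges outside $\Lambda_{2n}$ [21, Corollary 1.4].
3. For $p>p_c$ and $d\ge3$, under any boundary condition on $\Lambda_{2n}$, the following holds with probability at least $1-e^{-cn}$. The restriction to $\Lambda_n$ has a cluster touching all faces, and this cluster contains every open path of diameter at least $n$ in $\Lambda_n$ [22,23; see 21, Sec. 3.1].

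For $p\neq p_c$ and every edge $e$ at the origin, these imply
$$
\phi_n^1(e\text{ open})-\phi_n^0(e\text{ open})\le Ce^{-cn}. \tag{S5}
$$
For $p<p_c$, the left side is at most $\phi_n^1(e\leftrightarrow\partial\Lambda_n)$, by the monotone coupling that agrees off the boundary cluster. For $p>p_c$, apply result 2 with $A'$ the event that the edges of $\Lambda_{2n+1}$ outside $\Lambda_{2n}$ are all open, or all closed.

Fix an integer scale $\lambda$. For $y\in\mathbb Z^d$, *block* $y$ is the vertex set $\lambda y+[0,\lambda)^d$. An edge belongs to the block of its lower endpoint. Put $Q_y=\Lambda_{3\lambda}(\lambda y)$. A configuration is *regular at $y$* under the following condition.

- For $p<p_c$: its restriction to $Q_y$ has no cluster of diameter at least $\lambda$.
- For $p>p_c$: its restriction to $Q_y$ has exactly one such cluster, denoted $G_y$, and $\Lambda_\lambda(\lambda y)$ contains an open path of diameter at least $\lambda$.

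In both cases,
$$
\phi^0_{6\lambda}(\text{not regular at }0)\le C\lambda^de^{-c\lambda}. \tag{S6}
$$
For $p<p_c$, use result 1 and a union bound. For $p>p_c$, apply result 3 to the $5^d$ boxes $\Lambda_\lambda(\lambda y)\subset Q_0$. The crossing clusters of nearest-neighbor boxes share a path across their overlap, so they are all connected. Any path of diameter at least $\lambda$ in $Q_0$ has a subpath of diameter $\lambda$ inside one box, so it joins them.

### E. Local generation of cycles

Generating sets of finite cycles were used in Ref. [24] to sample even subgraphs. We need a generating set adapted to the blocks.

Given $\omega$, choose any set of blocks at which it is regular, and call them *good*. A *unit* is a single good block or a connected component, possibly infinite, of the other blocks. The *patch* of a unit $u$ consists of the edges belonging to its blocks, together with the edges of $Q_y$ for all good $y$ in or adjacent to $u$.

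**Lemma S2.** *Every finite open cycle is a sum of finite open cycles, each contained in one patch.*

*Proof.* Let $\theta$ be a $\mathbb Z_2$-valued function on open edges that sums to zero on every finite open cycle inside a patch. By linear duality, it suffices to show that $\theta$ sums to zero on any simple open cycle $z$.

*(i) Short cycles and the subcritical case.* If no edge of $z$ belongs to a good block, then $z$ lies in the patch of one unit. If some edge belongs to a good block $y$ and $\operatorname{diam}z<2\lambda$, then $z\subset Q_y$. We may therefore assume that $z$ meets a good block and $\operatorname{diam}z\ge2\lambda$.

Let $v$ be a vertex of $z$ within distance one of a good block $y$. Following $z$ from $v$ until it reaches distance $\lambda$ gives an open path of diameter at least $\lambda$ inside $Q_y$. For $p<p_c$ this contradicts regularity, which finishes that case. For $p>p_c$ it shows that
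$$
v\in G_y. \tag{S7}
$$

*(ii) Match the local primitives.* For each unit $u$, choose a vertex function $s_u$ with $\theta(vv')=s_u(v)+s_u(v')$ on the open edges of its patch. If $y$ is good and lies in or adjacent to $u$, then $G_y$ is connected and contained in both patches. So $s_u+s_y$ takes a constant value $a(u,y)$ on $G_y$. For adjacent good blocks, $G_y\cap G_{y'}\ne\varnothing$, because both contain the long path in $\Lambda_\lambda(\lambda y)$.

Write $u(y)$ for the unit of block $y$. For adjacent blocks, define $c(y,y')=c(y',y)=a(u(y),y')$ if $y'$ is good, and $c(y,y')=0$ if neither is good. The two definitions for a pair of good blocks agree, by the intersection property.

The sum of $c$ around any triangle of mutually adjacent blocks vanishes:

- With no good block, all three terms are zero.
- With one good block, the other two share a unit and the two remaining terms are equal.
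- With good blocks $y',y''$ and a third block $y$, evaluate at a vertex of $G_{y'}\cap G_{y''}$. The sum is $(s_{u(y)}+s_{y'})+(s_{y'}+s_{y''})+(s_{y''}+s_{u(y)})=0$.

Triangles generate all cycles of the adjacency graph of $\mathbb Z^d$. Hence $c(y,y')=t(y)+t(y')$ for some function $t$, which is constant on units. After adding $t(u)$ to $s_u$, every $a(u,y)$ is zero.

*(iii) Sum around $z$.* For a vertex $v$ of $z$, let $u_v$ be the unit containing it and put $s(v)=s_{u_v}(v)$. An edge $vv'$ of $z$ with lower endpoint $v$ has $\theta(vv')=s(v)+s_{u_v}(v')$. If $u_v\ne u_{v'}$, one of the two blocks, say $y$, is good. Equation (S7) gives $v'\in G_y$, so $s_{u_v}(v')=s_y(v')=s(v')$. Thus $\theta(vv')=s(v)+s(v')$ on every edge of $z$, and the sum vanishes. ∎

### F. Coupling from the past

Give each edge an independent rate-one Poisson clock on $\mathbb R$, with independent uniform marks in $[0,1]$. At a ring, the edge is set open if its mark is below a threshold, and closed otherwise. The threshold is $p$ if its endpoints are joined by other open edges, and $p/(2-p)$ if not. This heat-bath rule is monotone in the configuration.

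The *upper* process in a box starts all open and keeps the exterior open. The *lower* process starts all closed and keeps the exterior closed. Together they bound every process in a larger box that uses the same marks and starts no later.

For integer $t$, run both processes in $\Lambda_t$ for time $t$. Let $\gamma(t)$ be the largest probability that they then differ at a given edge at the origin. Enlarging the box or the running time can only reduce this probability.

**Lemma S3** (after Refs. [13,14]). *For $p\ne p_c$, there is $c'>0$ such that $\gamma(t)\le e^{-t^{c'}}$ for large $t$.*

*Proof.* Convergence to equilibrium in a fixed box and Eq. (S5) give $\gamma(t)\to0$. We claim that, for $n\le t$,
$$
\gamma(2t)\le d(2n+1)^d\gamma(t)^2+Ce^{-cn}. \tag{S8}
$$
Run the two processes in $\Lambda_{2t}$, with a stationary free process $\xi$ between them. At time $t$ they differ somewhere in $\Lambda_n$ with probability at most $d(2n+1)^d\gamma(t)$. Conditional on this, they differ at the chosen edge at time $2t$ with probability at most $\gamma(t)$.

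Otherwise both equal $\xi(t)$ on $\Lambda_n$. They are then bounded by the wired and free dynamics in $\Lambda_n$ started from $\xi(t)$. The unconditioned law of $\xi(t)$ on $\Lambda_n$ lies between $\phi_n^0$ and $\phi_n^1$. By monotonicity, these two bounding processes differ at the edge with probability at most the left side of Eq. (S5). This proves Eq. (S8).

Put $\bar\gamma(t)=\max\{\gamma(t),e^{-\sqrt t}\}$ and choose $n=\lceil(2/c)\log(1/\bar\gamma(t))\rceil$. For large $t$ we have $n\le t$, and Eq. (S8) gives $\bar\gamma(2t)\le\bar\gamma(t)^{4/3}$. Iteration and monotonicity of $\gamma$ prove the lemma. ∎

For $i=0,1,\ldots$, let $I_i=[-(i+1)\lambda,-i\lambda]$. Run the upper and lower processes in $\Lambda_{6\lambda}(\lambda y)$ from time $-(i+2)\lambda$. The space-time block $(y,i)$ is *good* if, throughout $I_i$, they agree on $Q_y$ and their common value is regular at $y$. Otherwise it is *bad*.

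At any fixed time after $-(i+1)\lambda$, failure has probability at most $C\lambda^d[\gamma(\lambda)+e^{-c\lambda}]$. This follows by placing a stationary free process between the two and using Eq. (S6). The total ring rate in the box is $O(\lambda^d)$. A first failure therefore persists for time $\lambda^{-d}$ with probability bounded below. Integrating over time gives
$$
\mathbb P\big((y,i)\text{ bad}\big)\le C\lambda^{2d+1}[\gamma(\lambda)+e^{-c\lambda}]\longrightarrow0\qquad(\lambda\to\infty).
$$
The range of dependence, measured in blocks, is bounded independently of $\lambda$. Consequently any $r$ given blocks are all bad with probability at most $\eta^r$, where $\eta\to0$ as $\lambda\to\infty$. For large $\lambda$, all connected bad clusters in $\mathbb Z^d\times\mathbb N$ are almost surely finite.

For a finite connected set $\Delta$ of space-time blocks, define the region
$$
\Gamma_\Delta=\bigcup_{(y,i)\in\Delta}\Lambda_{12\lambda}(\lambda y)\cap\mathbb Z^d .
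$$
Whether $\Delta$ is a bad cluster is determined by the clocks and marks lying in $\Gamma_\Delta$.

**Lemma S4.** *The clocks and marks determine a configuration $\omega\sim\phi$ with two properties. If $(y,0)$ is good, $\omega$ equals the common value at time zero on $Q_y$. If $\Delta$ is a bad cluster, the data in $\Gamma_\Delta$ determine $\omega$ on the blocks $y$ with $(y,0)\in\Delta$.*

*Proof.* Let $\omega^n(t)$ be the stationary free dynamics in $\Lambda_n$, obtained from the same marks by coupling from the past. If $(y,i)$ is good and $\Lambda_{6\lambda}(\lambda y)\subset\Lambda_n$, then $\omega^n$ equals the common value on $Q_y\times I_i$.

Fix a bad cluster $\Delta$ and take $n$ so large that $\Gamma_\Delta\subset\Lambda_n$. We reconstruct $\omega^n$ on its blocks in chronological order. For $(y,i)\in\Delta$, the state of block $y$ at the start of $I_i$ is already known, because $(y,i+1)$ is either good or in $\Delta$.

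Consider a ring during $I_i$ at an edge $e$ of block $y$. If $e\subset Q_{y'}$ for a good $(y',i)$, the new value is known. Otherwise apply Lemma S2 to the current configuration with $e$ opened. Use as good blocks those $y'$ for which $(y',i)$ is good and $\Lambda_{6\lambda}(\lambda y')\subset\Lambda_n$. Opening $e$ does not affect their regularity.

The only patch containing $e$ is that of the unit containing $y$. This unit is a component of layer $i$ of $\Delta$. By the lemma, the endpoints of $e$ are joined by other open edges exactly when they are joined within that patch. The state of the patch is already known, so the update is determined.

There are finitely many such rings. The reconstruction uses only data in $\Gamma_\Delta$ and does not depend on $n$. Hence $\omega^n(0)$ is eventually constant on each edge, almost surely. Its limit has law $\phi$ and the stated properties. ∎

### G. Assembly of the expansion

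*Case (c).* There are two kinds of pieces.

- A block $y$ is a piece, *realized* if $(y,0)$ is good. It has $\pi_y=1$ and region $\Lambda_{12\lambda}(\lambda y)\cap\mathbb Z^d$.
- A finite connected set $\Delta\subset\mathbb Z^d\times\mathbb N$ meeting layer zero is a piece, *realized* if it is a bad cluster. It has $\pi_\Delta=\eta^{|\Delta|}$ and region $\Gamma_\Delta$.

Use the good blocks of layer zero to define units for $\omega$. Each unit belongs to exactly one realized piece. Let $\mathcal E_j(C)$ be the event that $j$ is realized and the patch of one of its units contains an open cycle linking $C$. Equation (S4) and Lemma S2 give
$$
W(C)=\mathbb E\prod_j\big(1-\mathbf 1_{\mathcal E_j(C)}\big).
$$
Accordingly, define
$$
\rho_{\mathcal G}(C)=(-1)^{|\mathcal G|}\,\mathbb P\Big(\bigcap_{j\in\mathcal G}\mathcal E_j(C)\Big). \tag{S9}
$$

By Lemma S4, $\mathcal E_j(C)$ depends only on the clocks and marks in $\Gamma_j$. This proves (W2). The patches of $j$ lie in $\Gamma_j$, so bilinearity of linking proves (W3). Distinct realized bad clusters are disjoint, which gives the product bound in (W4).

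Set $\delta=(24\lambda+1)^{-d}$, so that $\delta|\Gamma_\Delta|\le|\Delta|$. A piece $\Delta$ of $r$ blocks with $v\in\Gamma_\Delta$ contains one of at most $25^dr$ specified blocks. At most $C_d^r$ connected sets of size $r$ contain a given block. Therefore
$$
\sum_{j:\,v\in\Gamma_j}\pi_je^{\delta|\Gamma_j|}\le25^d\Big[e+\sum_{r\ge1}r(C_de\eta)^r\Big].
$$
Fix $\lambda$ so large that $C_de\eta<1$. This proves (W4). Equation (S3) now permits expanding the product under the expectation, which proves (W1).

*Case (d).* Let $x<1$ and $p=2x/(1+x)$. Let $F$ be the finite set of sites enclosed by $C$. In a box of $N$ sites containing $F$, the mean linking sign is
$$
\frac{(1-p)^{|F|}+(1-p)^{N-|F|}}{1+(1-p)^N}\longrightarrow(1-p)^{|F|}.
$$
The limit is the probability that no finite even set of open sites links $C$ in Bernoulli site percolation with density $p$.

Call $(y,0)$ good if block $y$ contains an open site, and call all other layers good. The patch of a unit now consists of the good blocks in or adjacent to it. Any two good blocks are joined by a path of blocks, and each bad stretch of the path has both of its good ends in one patch. So every even set of open sites is a sum of pairs lying in patches. Blocks are bad independently, with probability $\eta=(1-p)^{\lambda^d}$. The argument of case (c) applies with open pairs in place of cycles. This completes the proof of Proposition S1. ∎

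## II. QUANTUM PROOF

**Theorem S5.** *Let $\beta_0\ge0$. Suppose that the magnetic gas $(d-m-1,e^{-2\beta_0J})$ and the electric gas $(m-1,e^{-2\beta_0K})$ are admissible. There is $\varepsilon>0$, depending only on their constants and on $d,m,b,R,n_{\rm inc}$, such that for every allowed $V$, $\psi$ is jointly real analytic in*
$$
\beta>0,\qquad|\beta-\beta_0|\max(J,K)<\varepsilon,\qquad\beta|g|<\varepsilon. \tag{S10}
$$

### A. Step 1: the reference state

Work on a torus of side $10n$ that contains a physical and a dual box of radius $n$. Let $\Pi_n$ project onto eigenvalue $+1$ of every stabilizer whose defect cell is not contained in the corresponding box. Let $\mu_n$ be the state proportional to $\Pi_ne^{-\beta_0H_0}$.

The permitted defect configurations are exactly the closed chains in the two boxes. Their joint eigenspaces have equal dimension, since Pauli operators map them onto each other. Thus the two defect types are independent, with the laws of Sec. I B.

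Write a local Pauli string as $P=X(Y)Z(C)$, where $C$ is a physical $m$-chain and $Y$ a dual $(d-m)$-chain. Call $P$ closed if both chains are closed. A closed string is a product of stabilizers over fillings. Any other string anticommutes with a stabilizer. Hence $\mu=\lim_n\mu_n$ exists on local operators, with
$$
\mu(P)=\begin{cases}W_{\rm mag}(C)\,W_{\rm el}(Y),&P\text{ closed},\\0,&\text{otherwise}.\end{cases} \tag{S11}
$$
Combine the pieces of the two gases into one family and multiply their functions $\rho$. Then (W1)–(W4) hold for $\mu$ on closed strings, with the smaller $\delta$ and the sum of the two constants $M$.

Next write $-\beta H_g=-\beta_0H_0+\Phi$, where $\Phi=-(\beta-\beta_0)H_0-\beta gV$. This operator is linear in
$$
z=\big((\beta-\beta_0)\max(J,K),\ \beta g\big).
$$
We let $z$ range over the complex polydisc $|z_1|,|z_2|<\varepsilon\le1$. Each local term $\Phi_X$ then has norm at most $\varepsilon$.

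Let $\mathcal D_L$ be the set of qubits anchored in $\{0,\ldots,L-1\}^d$, and $\Phi^L$ the sum of the terms supported in it. Define
$$
\Xi_L(z)=\lim_{n\to\infty}\frac{\operatorname{Tr}\Pi_ne^{-\beta_0H_0+\Phi^L}}{\operatorname{Tr}\Pi_ne^{-\beta_0H_0}}=\mu\big(e^{\beta_0H'}e^{-\beta_0H'+\Phi^L}\big), \tag{S12}
$$
where $H'$ collects the terms of $H_0$ touching $\mathcal D_L$. The function $\Xi_L$ is entire, and $\Xi_L(0)=1$.

### B. Step 2: local coefficients with a coupling-independent bound

Give each term $\Phi_X$ a cube $U_X$ of fixed size. Choose it large enough that $X$, all stabilizers touching $X$, and all stabilizers touching those lie in it. Join two terms when their cubes intersect. This graph has bounded degree.

For a connected set $S$ of terms, let $X_S$ be the union of their supports and $U_S$ the union of their cubes. Let $q_S\le C|S|$ be the number of qubits anchored in $U_S$, and let $H_S$ collect the terms of $H_0$ touching $X_S$. A family of such sets is *compatible* if the regions $U_S$ are disjoint.

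**Lemma S6.** *There are operators $w_S$, supported on the qubits of the stabilizers touching $X_S$, such that*
$$
\Xi_L=\sum_{\{S_i\}\ \mathrm{compatible}}\mu\Big(\prod_iw_{S_i}\Big),\qquad\|w_S\|\le2^{q_S}(e^\varepsilon-1)^{|S|}. \tag{S13}
$$

*Proof. (i) Factorization.* On the qubits of $U_S$, define
$$
D_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\exp\Big(-\beta_0H_S+\sum_{X\in S'}\Phi_X\Big).
$$
Apply inclusion–exclusion to the set of perturbing terms and split each subset into connected components. This gives
$$
e^{-\beta_0H_0+\Phi^L}=\sum_{\{S_i\}\ \mathrm{compatible}}e^{-\beta_0H_{\rm rest}}\prod_iD_{S_i},\qquad H_{\rm rest}=H_0-\sum_iH_{S_i}.
$$
Here we used that different components act on disjoint qubits and commute with $H_{\rm rest}$.

*(ii) Normalized partial traces.* Put
$$
\Omega_S=\operatorname{Tr}_{X_S}e^{-\beta_0H_S}>0,\qquad w_S=\Omega_S^{-1}\operatorname{Tr}_{X_S}D_S.
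$$
The partial trace removes every Pauli string that acts nontrivially on $X_S$. So $\Omega_S$ is a linear combination of stabilizer products acting trivially on $X_S$. It therefore commutes with all stabilizers and all operators on $X_S$.

For large $n$, the operator $O=\Pi_ne^{-\beta_0H_{\rm rest}}$ acts trivially on every $X_{S_i}$. Tracing over these sets first shows that
$$
\operatorname{Tr}\Big[O\prod_iD_{S_i}\Big]=\operatorname{Tr}\Big[O\prod_ie^{-\beta_0H_{S_i}}w_{S_i}\Big]=\operatorname{Tr}\Big[\Pi_ne^{-\beta_0H_0}\prod_iw_{S_i}\Big].
$$
This proves the identity in Eq. (S13).

*(iii) The bound.* Let $\Pi$ be the spectral projection of $\Omega_S$ for an eigenvalue $\sigma$, acting on the qubits of $U_S$ outside $X_S$. It commutes with $H_S$ and with each $\Phi_X$, $X\in S$. Hölder's inequality for Schatten norms gives, for $s_i\ge0$ with $\sum_is_i=1$,
$$
\big\|\Pi\,e^{-s_0\beta_0H_S}\Phi_{X_1}e^{-s_1\beta_0H_S}\cdots\Phi_{X_r}e^{-s_r\beta_0H_S}\big\|_1\le\varepsilon^r\operatorname{Tr}\big(\Pi e^{-\beta_0H_S}\big)=\varepsilon^r\sigma\operatorname{rank}\Pi.
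$$
The operator $D_S$ is the part of the Duhamel series in which each term of $S$ occurs at least once. The time simplex has volume $1/r!$, so summing over multiplicities gives
$$
\|\Pi D_S\|_1\le(e^\varepsilon-1)^{|S|}\sigma2^{q_S}.
$$
The partial trace contracts the trace norm, which dominates the operator norm. Also, $w_S$ is block diagonal in these spectral projections. Dividing by $\sigma$ proves the bound. ∎

Expand $w_S=\sum_Pc_{S,P}P$ in at most $4^{q_S}$ Pauli strings. Then $\sum_P|c_{S,P}|\le(C\varepsilon)^{|S|}$. No stabilizer touches two operators $w_{S_i}$ in a compatible family. A product of their strings is therefore closed only if every factor is closed.

An *insertion* is a pair $\alpha=(S,P)$ with $P$ closed. Its region is $U_\alpha=U_S$ and its coefficient is $c_\alpha=c_{S,P}$. For a compatible family $\mathcal A$ of insertions, let $P_{\mathcal A}$ be the product of their strings. Equations (S11) and (S13) and property (W1) give
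$$
\Xi_L=\sum_{\mathcal A}\sum_{\mathcal G}\Big(\prod_{\alpha\in\mathcal A}c_\alpha\Big)\rho_{\mathcal G}(P_{\mathcal A}). \tag{S14}
$$
At most $C^r$ connected sets of $r$ terms contain a given term, and $|U_S|\le C|S|$. Hence, for every fixed $s>0$,
$$
\sup_v\sum_{\alpha:\,v\in U_\alpha}|c_\alpha|e^{s|U_\alpha|}\longrightarrow0\qquad(\varepsilon\to0). \tag{S15}
$$
The convergence is uniform in $L,\beta_0,J,K$, and in $V$ at fixed locality bounds.

### C. Step 3: convergence

By (W3), a term of Eq. (S14) vanishes unless every piece is near some insertion. Keep only such terms. Split $\mathcal A\cup\mathcal G$ into connected components under the relation $\sim$, and call these components *polymers*. A polymer $\mathcal Q=(\mathcal A,\mathcal G)$ has activity
$$
\zeta(\mathcal Q)=\Big(\prod_{\alpha\in\mathcal A}c_\alpha\Big)\rho_{\mathcal G}(P_{\mathcal A}).
$$
Its size $s(\mathcal Q)$ is the sum of the sizes of its regions. Two polymers are incompatible if a region of one is near a region of the other. Properties (W2) and (W3) factor each term of Eq. (S14) over its polymers. Thus $\Xi_L$ is exactly the partition function of this hard-core gas.

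The pieces need not have small weights, so we attach them to insertions. A *decorated insertion* $\nu$ is an insertion $\alpha$ together with a finite set of pieces near it. Give it the weight $y(\nu)=|c_\alpha|\prod_j\pi_j$, and let $s(\nu)$ be the total size of its regions. Put $\vartheta=\delta/6$. Equations (S3) and (S15) give
$$
\sup_v\sum_{\nu:\,v\in U_\alpha}y(\nu)e^{3\vartheta s(\nu)}\le\sup_v\sum_{\alpha:\,v\in U_\alpha}|c_\alpha|e^{(3\vartheta+M')|U_\alpha|}=:\epsilon_1\longrightarrow0.
$$

Write $\nu\sim\Gamma$ if some region of $\nu$ is near $\Gamma$. In that case, Eq. (S1) shows that $U_\alpha$ has a point within distance $2s(\nu)$ of $\Gamma$. For sufficiently small $\varepsilon$, it follows that
$$
\sum_{\nu\sim\Gamma}y(\nu)e^{2\vartheta s(\nu)}\le|\Gamma|\,\epsilon_1\sum_{r\ge1}(4r+1)^de^{-\vartheta r}\le\vartheta|\Gamma|. \tag{S16}
$$

Join two decorated insertions when they have near regions. Let $T_h(\nu)$ be the sum of $\prod ye^{\vartheta s}$ over connected sets with a spanning tree of height at most $h$ rooted at $\nu$. Then $T_0(\nu)=y(\nu)e^{\vartheta s(\nu)}$. By induction and Eq. (S16),
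$$
T_{h+1}(\nu)\le y(\nu)e^{\vartheta s(\nu)}\exp\Big[\sum_{\nu'\sim\nu}T_h(\nu')\Big]\le y(\nu)e^{2\vartheta s(\nu)}.
$$
In each polymer, assign every piece to the first insertion near it in a fixed ordering. This maps polymers injectively to connected sets of decorated insertions. It preserves the total size, and (W4) gives $|\zeta|\le\prod y$. Therefore, for every region $\Gamma$,
$$
\sum_{\mathcal Q\sim\Gamma}|\zeta(\mathcal Q)|e^{\vartheta s(\mathcal Q)}\le\vartheta|\Gamma|. \tag{S17}
$$

We use the Kotecký–Preiss theorem in the following form [16,17]. Suppose that a finite hard-core gas satisfies
$$
\sum_{\mathcal Q'\text{ incompatible with }\mathcal Q}|\zeta(\mathcal Q')|e^{a(\mathcal Q')}\le a(\mathcal Q)
$$
for all $\mathcal Q$. Then its partition function is nonzero and has a logarithm of modulus at most $\sum_{\mathcal Q}|\zeta(\mathcal Q)|e^{a(\mathcal Q)}$.

Summing Eq. (S17) over the regions of a polymer verifies the hypothesis with $a=\vartheta s$. Every polymer is near the region $\{0,\ldots,L-1\}^d$, so the last sum is at most $\vartheta L^d$. Apply the theorem to finite sets of polymers and pass to the limit by absolute convergence. Throughout the polydisc,
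$$
e^{-\vartheta L^d}\le|\Xi_L(z)|\le e^{\vartheta L^d}. \tag{S18}
$$

### D. Step 4: the periodic bulk limit

By Eq. (S18), the function $h_L=L^{-d}\log\Xi_L$ with $h_L(0)=0$ is holomorphic on the polydisc, and $|\operatorname{Re}h_L|\le\vartheta$. The Borel–Carathéodory inequality makes this family locally bounded.

To identify its limit, take $z$ real with $\beta>0$. For Hermitian matrices,
$$
|\log\operatorname{Tr}e^{A}-\log\operatorname{Tr}e^{A'}|\le\|A-A'\|. \tag{S19}
$$
The positive operator $\Pi_ne^{-\beta_0(H_0-H')}$ acts trivially on $\mathcal D_L$ and commutes with every term of $H'$. On each of its eigenspaces, use Eq. (S19) to remove from $H'$ the $O(L^{d-1})$ terms not supported in $\mathcal D_L$. The exterior factors then cancel in Eq. (S12). Uniformly in $n$,
$$
\log\Xi_L=\log\operatorname{Tr}_{\mathcal D_L}e^{-\beta H_g^{\rm o}}-\log\operatorname{Tr}_{\mathcal D_L}e^{-\beta_0H_0^{\rm o}}+O(L^{d-1}),
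$$
where the superscript retains the terms supported in $\mathcal D_L$. Equation (S19) also restores periodic boundaries at a cost $O(L^{d-1})$. Hence
$$
h_L\to\psi(\beta,g)-\psi(\beta_0,0).
$$

These real points form a nonempty open subset of $\mathbb R^2$, which is a uniqueness set for holomorphic functions on the polydisc. By Vitali's theorem, $h_L$ converges to a holomorphic function on the whole polydisc. This proves Theorem S5. ∎

## III. PROOFS OF THE MAIN THEOREMS AND OPTIMALITY

*Theorem 1.* For $K=0$, the electric gas has $x=1$. Choose $B$ with $e^{-2B}=x_0(d)$. By Proposition S1(a,b), both gases are admissible for all $\beta_0J\ge B$, with constants independent of $\beta_0$. Theorem S5 supplies a single $\varepsilon$. Take $a=\varepsilon$ and $\beta_0=\beta$. ∎

*Theorem 2.* For $m=d-2$, the magnetic gas has $k=1$. By Proposition S1(a,c), Theorem S5 applies at every $\beta_0\ge0$ other than $1/T_c(J)$, including $\beta_0=0$. The set of $\beta\in[0,B/J]$ with $|T-T_c(J)|\ge\tau$ is compact. Cover it by finitely many of the intervals $|\beta-\beta_0|J<\varepsilon(\beta_0)$. Take $a_\tau$ to be the smallest of their values of $\varepsilon$ and the constant $a$ of Theorem 1. ∎

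*Theorem 3.* For $(d,m)=(3,1)$, the magnetic and electric gases have dimensions one and zero. For $(4,2)$, both have dimension one. Proposition S1(c,d) makes them admissible at each $T\in I$. Theorem S5 and compactness of $I$ give $g_0$. ∎

**Proposition S7 (Optimality).** *For $K=0$ and every $1\le m\le d-2$, there is an allowed $V$ such that, at every temperature, $f$ is nonanalytic at $\sinh(2\beta|g|)=1$.*

*Proof.* Fix an $(m-1)$-cell $u_0$ and consider its translates $u\in u_0+2\mathbb Z^d$. Their operators $A_u$ have disjoint supports. Put
$$
V=-\sum_u\big(A_uA_{u+2e_1}+A_uA_{u+2e_2}\big).
$$
This perturbation has period two, bounded range and incidence, and $b=4(d-m+1)$. It commutes with the diagonal operator $H_0$.

Any nonempty product of distinct operators $A_u$ from this family has zero diagonal. In the unperturbed Gibbs state, their eigenvalues are therefore independent uniform signs. The perturbation couples them into independent square-lattice Ising layers, so
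$$
\psi(\beta,g)=\psi(\beta,0)+2^{-d}\big[\psi_{\rm 2D}(\beta g)-\log2\big],
$$
where $\psi_{\rm 2D}$ is the planar Ising pressure. By Onsager's solution [25], it is singular at $\sinh(2\beta|g|)=1$. ∎
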